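\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rint}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{thmM}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Epimorphisms, face rings and Masuda's problem]{A criterion for equivariant cohomology epimorphisms, and GKM$_4$ manifolds without face ring presentations}
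\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any extension of a GKM graph with free equivariant cohomology, we show that the restriction map is surjective if and only if a count of rank two faces agrees with a number determined by the Betti numbers. This contains the GKM$_3$ theorem of Goertsches and Solomadin and settles the GKM$_2$ case. We also show that the equivariant cohomology of a GKM$_3$ manifold has a face ring presentation exactly when its graph extends to a torus graph. Finally, in every complexity at least four and for every $j$, we construct simply connected almost complex GKM$_j$ manifolds with connected stabilizers for which no such extension exists. This answers Masuda's extension problem in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact torus $K$ of dimension $k$ act smoothly and effectively on a closed, connected, orientable manifold $M^{2n}$, and let $\Bbbk$ be $\Q$ or $\Z$. One calls $M$ a \emph{GKM manifold over $\Bbbk$} if $H^{odd}(M;\Bbbk)=0$, the fixed point set is finite and nonempty, and the weights at each fixed point are pairwise linearly independent. It is \emph{GKM$_j$} if any set of at most $j$ weights at a fixed point is independent. Its \emph{complexity} is $n-k$. The fixed points and invariant two-spheres form a labeled graph $\Gamma_K$, and the free $H^*(BK;\Bbbk)$-module $H^*_K(M;\Bbbk)$ is the equivariant cohomology $H^*_K(\Gamma_K;\Bbbk)$ of this graph \cite{gkm,fp}. (Over $\Z$ one assumes here that the stabilizers are connected.)

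An \emph{extension} $\Gamma_T$ of $\Gamma_K$ is a lift of the labels along $p\colon H^*(BT)\to H^*(BK)$, for a torus $T\supset K$. It need not come from an action. Goertsches and Solomadin \cite[Theorem~1]{gs26} proved that the induced map $p_*\colon H^*_T(\Gamma_T)\to H^*_K(\Gamma_K)$ is surjective for GKM$_3$ manifolds, and gave a GKM$_2$ example in which it is not. Our first result determines exactly when $p_*$ is surjective. It involves an integer $\delta(\Gamma)$, a sum of contributions of the rank two faces of $\Gamma$ (Definition~\ref{defn:delta}). For a GKM$_3$ graph, $\delta(\Gamma)$ is the number of $2$-faces.

\begin{thmM}\label{thmM:epi}
Let $\Gamma_K$ be an abstract GKM graph such that $H^*_K(\Gamma_K;\Q)$ is free over $H^*(BK;\Q)$, with $b_{2i}$ basis elements in degree $2i$. Every extension $\Gamma_T$ of $\Gamma_K$ satisfies
\begin{equation}\label{eq:main}
\delta(\Gamma_T)\leq\sum_i\binom{i}{2}b_{2i},
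\end{equation}
and the following are equivalent for rational coefficients:
\begin{enumerate}[label=(\roman*)]
\item $p_*\colon H^*_T(\Gamma_T)\to H^*_K(\Gamma_K)$ is surjective;
\item $H^*_T(\Gamma_T)$ is a free $H^*(BT)$-module;
\item equality holds in \eqref{eq:main};
\item $H^*_T(\Theta)\to H^*_K(\Theta)$ is surjective for every rank two face $\Theta$ of $\Gamma_K$.
\end{enumerate}
These conditions hold whenever $\Gamma_K$ is GKM$_3$, and they imply $\ker p_*=\ker p\cdot H^*_T(\Gamma_T)$. If they hold, $H^*_K(\Gamma_K;\Z)$ is free, and any two adjacent labels of $\Gamma_K$ span a direct summand of $H^2(BK;\Z)$, then (i), (ii) and the formula for the kernel hold over $\Z$.
\end{thmM}

For the graph of a GKM manifold the $b_{2i}$ are the Betti numbers, and the additional integral hypotheses hold if the manifold is GKM over $\Z$ with connected stabilizers. So Theorem~\ref{thmM:epi} contains \cite[Theorem~1]{gs26}. The proof is algebraic and does not use the Atiyah--Bredon sequence. The criterion is modeled on that of Abe and Yoshinaga for free hyperplane arrangements \cite{ay}.

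The main application of surjectivity is to face rings. By a \emph{face ring presentation} we mean an isomorphism of graded rings
\[
H^*_K(M;\Bbbk)\cong\Bbbk[S]/(\theta_1,\dots,\theta_{n-k}),\qquad\deg\theta_i=2,
\]
where $S$ is any pure simplicial poset of rank $n$. A \emph{torus graph} is an $n$-valent GKM graph labeled by a torus of dimension $n$.

\begin{thmM}\label{thmM:quot}
Let $M$ be a GKM manifold over $\Q$ with graph $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ extends to a torus graph whose number of $2$-faces is $\sum_i\binom i2b_{2i}(M)$, then $H^*_K(M;\Q)$ has a face ring presentation. So does $H^*_K(M;\Z)$, if $M$ is GKM over $\Z$ with connected stabilizers.
\item If $M$ is GKM$_3$, then $H^*_K(M;\Q)$ has a face ring presentation if and only if $\Gamma$ extends to a torus graph.
\end{enumerate}
\end{thmM}

Masuda asked whether the action on every GKM$_4$ manifold over $\Z$ extends to a $T^n$-action, or at least whether its graph extends to a torus graph; see \cite[Problem~1]{gs25}. The graph does extend in the Hamiltonian case and in complexity one \cite{gs25}. The resulting presentations are \cite[Theorem~2]{gs26}, which generalizes \cite[Theorem~2]{ams}. Solomadin \cite[Theorem~3]{so26} has since obtained the extension and the presentation in complexity two, and in complexity three when the $2$-skeleton of the orbit space has finite fundamental group. Nonextendible abstract GKM$_4$ graphs were found in \cite{so23}, but they do not come from GKM manifolds. We show that both of Masuda's questions have a negative answer.

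\begin{thmM}\label{thmM:counter}
Let $c\geq4$. There exist simply connected GKM manifolds $M$ over $\Z$ of complexity $c$, with an invariant almost complex structure, whose graphs have no extension with $\dim T>k+c-4$. They can be chosen to be
\begin{enumerate}[label=(\roman*)]
\item GKM$_k$, for any $k\geq4$; or
\item GKM$_j$ with connected stabilizers, for any $j\geq4$ and $k\geq4(c+1)(\lceil j/2\rceil+1)$.
\end{enumerate}
In particular, the graph of $M$ does not extend to a torus graph, and $H^*_K(M;\Bbbk)$ has no face ring presentation for $\Bbbk=\Q$ or $\Z$.
\end{thmM}

The smallest example is a GKM$_4$ action of $T^4$ in dimension $16$, whose graph has no nontrivial extension at all. Thus the hypothesis ``Hamiltonian or of complexity one'' in \cite[Theorem~2]{gs26} cannot be replaced by any degree of independence of the weights. The only complexity in which Masuda's question on graphs stays open is three, and we do not decide that case.

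The examples are projective bundles over torus manifolds whose orbit spaces are bounded by non-simply connected homology spheres. Smooth simply connected torus manifolds of this kind were constructed in \cite{so26}. We need more control over the faces, and so give a different construction. The new ingredient is an equivariant vector bundle whose weights are permuted by the group $A_5$ along loops in the graph. That monodromy governs the extension problem is due to \cite{ku,gs25}. The bundle is related to Payne's description of toric vector bundles by branched covers of fans \cite{pa}.

\section{Preliminaries}

\subsection{GKM graphs and extensions}

Graphs are finite and have no loops. An oriented edge $e$ runs from $i(e)$ to $t(e)$, its reverse is $\overline e$, and $\str v$ is the set of edges starting at $v$. A \emph{$T$-labeled graph} $\Gamma$ has nonzero labels $\alpha(e)=\alpha(\overline e)\in H^2(BT;\Z)/\pm1$, with adjacent labels linearly independent. We fix representatives with $\alpha(\overline e)=-\alpha(e)$.

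A connected $n$-valent labeled graph is a \emph{GKM graph} \cite{gz} if its labels generate $H^2(BT;\Z)$ and it carries a \emph{connection}. This is a family of bijections $\nabla_e\colon\str i(e)\to\str t(e)$ with $\nabla_ee=\overline e$, $\nabla_{\overline e}=\nabla_e^{-1}$ and
\begin{equation}\label{eq:conn}
\alpha(\nabla_ee')\in\pm\alpha(e')+\Z\,\alpha(e).
\end{equation}
By \eqref{eq:conn}, the labels at any one vertex already generate the lattice. If $\Gamma$ is GKM$_3$, then for $e'\neq e$ the edge $\nabla_ee'$ is the only edge at $t(e)$, other than $\overline e$, whose label lies in the plane of $\alpha(e)$ and $\alpha(e')$. A \emph{$2$-face} is a cycle invariant under the connection.

An \emph{extension} of $\Gamma_K$ is a GKM graph $\Gamma_T$ with the same graph and connection, whose labels are mapped by $p$ to those of $\Gamma_K$.

Put $R_T=H^*(BT;\Bbbk)$. Let $V$ be the vertex set, and let $E$ contain one orientation of each edge. The modules $H^*_T(\Gamma)$ and $D_T(\Gamma)$ are defined by the exact sequence
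\begin{equation}\label{eq:def}
0\to H^*_T(\Gamma)\to\bigoplus_{v\in V}R_T\xrightarrow{\ d\ }\bigoplus_{e\in E}R_T/(\alpha(e))\to D_T(\Gamma)\to0,
\qquad (df)_e=f_{i(e)}-f_{t(e)}.
\end{equation}

\subsection{Face rings}\label{ssec:face}

Let $S$ be a pure simplicial poset of rank $n$, so that each maximal simplex has $n$ vertices. We use the following facts about its face ring; see \cite[\S3.5]{bp}. The ring $\Bbbk[S]$ is generated by classes $\tau_\rho$, $\rho\in S$, of degree twice the number of vertices of $\rho$. For each $\sigma\in S$ there is an epimorphism
\[
r_\sigma\colon\Bbbk[S]\to\Bbbk[x_i\mid i\text{ a vertex of }\sigma],
\]
which sends $\tau_\rho$ to $\prod_{i\in\rho}x_i$ if $\rho\leq\sigma$, and to $0$ otherwise. The maps $r_\sigma$ with $\sigma$ maximal are jointly injective.

\begin{thm}[{\cite[Theorem~5.5]{mmp}, \cite[\S6]{gs26}}]\label{thm:mmp}
For an $n$-valent torus graph $\Gamma_T$ one has $H^*_T(\Gamma_T;\Bbbk)\cong\Bbbk[S]$, where $S$ is the pure simplicial poset of rank $n$ formed by the faces of $\Gamma_T$ under reverse inclusion.
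\end{thm}

\section{Rank two faces and the cokernel module}

In this section $\Gamma$ is any $T$-labeled graph. We assume $\dim T\geq2$; otherwise there are no adjacent edges, $D_T(\Gamma)=0$, and Theorem~\ref{thmM:epi} is immediate.

\begin{lm}\label{lm:supp}
Every prime ideal in the support of $D_T(\Gamma)$ contains two adjacent labels. If $H^*_T(\Gamma)$ is free, then all associated primes of $D_T(\Gamma)$ have height at most two.
\end{lm}
\begin{proof}
Localization at a prime $\mathfrak p$ kills the summands in \eqref{eq:def} with $\alpha(e)\notin\mathfrak p$. Hence
\begin{equation}\label{eq:loc}
D_T(\Gamma)_{\mathfrak p}=\bigoplus_\Theta D_T(\Theta)_{\mathfrak p},
\end{equation}
where $\Theta$ runs over the components of the subgraph of edges with labels in $\mathfrak p$. A single edge has $D_T(\Theta)=0$, which gives the first claim.

The map $(f,g)\mapsto(f_{i(e)}-f_{t(e)}-\alpha(e)g_e)_e$ yields an exact sequence
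\begin{equation}\label{eq:res}
0\to H^*_T(\Gamma)\to R_T^V\oplus R_T^E\to R_T^E\to D_T(\Gamma)\to0.
\end{equation}
If the first term is free, then $D_T(\Gamma)$ has projective dimension at most two over the regular ring $R_T$. The second claim follows from the Auslander--Buchsbaum formula.
\end{proof}

For the rest of the section let $\Bbbk=\Q$.

\begin{defn}\label{defn:delta}
Let $\Pi\subset H^2(BT;\Q)$ be a plane. A \emph{rank two face} of $\Gamma$ with plane $\Pi$ is a component $\Theta$ of the subgraph of edges with labels in $\Pi$ that has more than one edge. Form \eqref{eq:def} for $\Theta$ with the symmetric algebra of $\Pi$ in place of $R_T$, and let $\delta(\Theta)$ be the $\Q$-dimension of the cokernel. Put $\delta(\Gamma)=\sum_\Theta\delta(\Theta)$, the sum over all rank two faces.
\end{defn}

The number $\delta(\Theta)$ is finite, because this cokernel is supported at the origin by the argument of Lemma~\ref{lm:supp}. Also, $H^*_T(\Theta)$ is free: by \eqref{eq:res} it is obtained by extension of scalars from a second syzygy over a polynomial ring in two variables (compare \cite{luo}).

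For an evenly graded module $N$ write $\Hilb(N)=\sum_i\dim N^{2i}\,t^i$.

\begin{lm}\label{lm:hilb}
\begin{enumerate}[label=(\roman*)]
\item $\delta(\Gamma)=\lim_{t\to1}(1-t)^{\dim T-2}\Hilb D_T(\Gamma)$.
\item If $H^*_T(\Gamma)$ is free with $b_{2i}$ basis elements in degree $2i$, then $\delta(\Gamma)=\sum_i\binom i2b_{2i}$.
\item If $\Gamma$ is a GKM$_3$ graph, then $\delta(\Gamma)$ is the number of its $2$-faces.
\end{enumerate}
\end{lm}
\begin{proof}
(i) By Lemma~\ref{lm:supp}, the support of $D_T(\Gamma)$ has codimension at least two, and its primes of height two are generated by planes $\Pi$. By \eqref{eq:loc}, the length at such a prime is the sum of $\delta(\Theta)$ over the faces with plane $\Pi$. The quotient $R_T/(\Pi)$ has multiplicity one, so (i) is the associativity formula for multiplicities.

(ii) The sequence \eqref{eq:def} gives
\[
\sum_ib_{2i}t^i=|V|-|E|(1-t)+(1-t)^{\dim T}\Hilb D_T(\Gamma).
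\]
Compare the coefficients of $(1-t)^2$ in the expansions at $t=1$.

(iii) The rank two faces are the $2$-faces, and these are cycles. In degree zero the cokernel for a cycle is its first cohomology group $\Q$. In positive degree the cokernel vanishes, since the restrictions of a homogeneous polynomial in two variables to two distinct lines can be prescribed independently.
\end{proof}

\section{Proof of Theorem~\ref{thmM:epi}}

We first treat a subtorus $T'\subset T$ of codimension one. Let $\Gamma_T$ be a labeled graph whose restriction $\Gamma_{T'}$ is again a labeled graph. Write $R_{T'}=R_T/(x)$, and abbreviate $H=H^*_T(\Gamma_T)$, $D=D_T(\Gamma_T)$, and similarly $H'$, $D'$ for $T'$. The prime element $x$ divides no label, so it acts injectively on the two middle terms of \eqref{eq:def}. The snake lemma gives an exact sequence
\begin{equation}\label{eq:snake}
0\to H\xrightarrow{\ x\ }H\xrightarrow{\ p_*\ }H'\to D\xrightarrow{\ x\ }D\to D'\to0.
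\end{equation}
Thus the cokernel of $p_*$ is the $R_{T'}$-module $C=\ker(x\colon D\to D)$.

\begin{lm}\label{lm:step}
\begin{enumerate}[label=(\roman*)]
\item For $\Bbbk=\Q$ one has $\delta(\Gamma_T)\leq\delta(\Gamma_{T'})$. Equality holds if and only if all primes of $R_{T'}$ in the support of $C$ have height at least three.
\item Every minimal prime of $C$ is an associated prime of $D'$.
\item If $H'$ is free and $C=0$, then $H$ is free.
\end{enumerate}
\end{lm}
\begin{proof}
(i) By \eqref{eq:snake}, $\Hilb D'=(1-t)\Hilb D+t\Hilb C$. Hence Lemma~\ref{lm:hilb} gives
\[
\delta(\Gamma_{T'})-\delta(\Gamma_T)=\lim_{t\to1}(1-t)^{\dim T'-2}\Hilb C.
\]
This limit is nonnegative. It vanishes exactly when the support of $C$ has codimension at least three.

(ii) Localize at a minimal prime of $C$, so that $C$ becomes a nonzero module of finite length. Let $N\subset D$ consist of the elements killed by a power of $x$. It is nonzero, and it has finite length because it has a finite filtration with quotients contained in $C$. As $x$ is injective on $D/N$, the module $N/xN$ embeds in $D/xD=D'$. It is nonzero by Nakayama's lemma. So $D'$ has a nonzero submodule of finite length, as required.

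(iii) Lift a homogeneous basis of $H'=H/xH$ to $H$. The lifts generate $H$ by induction on the degree. All coefficients of a relation among them are divisible by $x$, and $x$ is injective on $H$. Hence there is no nontrivial relation of least degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM:epi}]
Choose tori $K=T_0\subset T_1\subset\dots\subset T_s=T$, each of codimension one in the next, and put $H_i=H^*_{T_i}(\Gamma_{T_i};\Q)$. By Lemma~\ref{lm:step}, the numbers $\delta(\Gamma_{T_i})$ do not increase with $i$. Together with Lemma~\ref{lm:hilb}(ii) this proves \eqref{eq:main}.

Assume (iii), so that $\delta$ is constant along the chain. Suppose that $H_i$ is free, and consider the cokernel $C$ of $H_{i+1}\to H_i$. A minimal prime of $C$ has height at least three by Lemma~\ref{lm:step}(i), and at most two by Lemmas~\ref{lm:step}(ii) and~\ref{lm:supp}. Hence $C=0$, and $H_{i+1}$ is free. By induction we obtain (i) and (ii), and \eqref{eq:snake} gives the kernel of $p_*$.

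Assume (i). Then $H_1\to H_0$ is surjective, so $\delta(\Gamma_{T_1})=\delta(\Gamma_K)$ and $H_1/xH_1=H_0$. By the graded Nakayama lemma $H_s\to H_1$ is surjective. Repeating the argument gives (iii).

Assume (ii), and take $T'=T_{s-1}$. By Lemma~\ref{lm:supp}, every associated prime of $D$ is generated by two adjacent labels. These stay independent modulo $x$, so $x$ lies in no associated prime and $C=0$. Therefore $H_{s-1}=H_s/xH_s$ is free, and descending induction gives (i).

So far only the labeled graph was used. The equivalence of (i) and (iii), and the inequality \eqref{eq:main}, therefore apply to each rank two face $\Theta$ of $\Gamma_K$. Every rank two face of $\Gamma_T$ lies in exactly one such $\Theta$, so
\[
\delta(\Gamma_K)-\delta(\Gamma_T)=\sum_\Theta\bigl(\delta(\Theta_K)-\delta(\Theta_T)\bigr).
\]
All summands are nonnegative, whence (iii) is equivalent to (iv). If $\Gamma_K$ is GKM$_3$, then so is $\Gamma_T$, with the same $2$-faces, and (iii) holds by Lemma~\ref{lm:hilb}.

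For the integral statement, suppose inductively that $H^*_{T_i}(\Gamma_{T_i};\Z)$ is free, and let $C$ be the integral cokernel at the next step. We know that $C\otimes\Q=0$, so a minimal prime $\mathfrak q$ of $C$ contains a prime number $\ell$. By Lemmas~\ref{lm:step}(ii) and~\ref{lm:supp}, $\mathfrak q$ has height at most two and contains two adjacent labels. These labels are independent modulo $\ell$, since their images in $H^2(BK;\Z)$ are. Together with $\ell$ they generate a prime of height three, a contradiction. Hence $C=0$, and we conclude as before.
\end{proof}

\begin{ex}
The flag manifold $\mathrm{SU}(3)/T^2$ has even Betti numbers $1,2,2,1$, so the right side of \eqref{eq:main} is $5$. The extension in \cite[\S5]{gs26} has three $2$-faces, which explains why $p_*$ is not surjective there. For a GKM action of a subtorus $T^2\subset T^3$ on $\C P^3$ the right side is $4$, the number of $2$-faces of a tetrahedron.
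\end{ex}

\section{Proof of Theorem~\ref{thmM:quot}}

\begin{proof}
Part (i) follows from Theorem~\ref{thmM:epi}, Lemma~\ref{lm:hilb}(iii) and Theorem~\ref{thm:mmp}, because $\ker p$ is generated by $n-k$ elements of degree two. The same argument gives the ``if'' part of (ii).

Conversely, let $M$ be GKM$_3$, put $A=H^*_K(\Gamma;\Q)$, and let $\phi\colon\Q[S]\to A$ be a graded epimorphism with kernel $(\theta_1,\dots,\theta_{n-k})$. We first match maximal simplices with vertices of $\Gamma$, and then lift the labels.

Let $R\subset\Q[S]$ be the subring generated by the $\theta_i$ and by lifts of a basis of $H^2(BK;\Q)$. Denote the restriction of $\phi$ by $p\colon R\to R_K$. Since $A$ is free of rank $|V|$ over $R_K$, the $R$-module $\Q[S]$ is generated by $|V|$ elements. For maximal $\sigma$, the target of $r_\sigma$ is therefore finite over $R$, and so $r_\sigma$ maps the $n$ generators of $R$ to a basis of the linear forms. Thus $R$ is a polynomial ring, and we may regard $r_\sigma$ as an $R$-algebra map $\Q[S]\to R$. The elements $x_{\sigma,i}=r_\sigma(\tau_i)$, $i\in\sigma$, form a basis of the degree two part of $R$. The joint injectivity of the $r_\sigma$ and the classes $\tau_\sigma$ show that the rank of $\Q[S]$ over $R$ is the number of maximal simplices. This number is therefore at most $|V|$.

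For $v\in V$ let $\phi_v\colon\Q[S]\to R_K$ be $\phi$ followed by evaluation at $v$. These maps are pairwise distinct. The prime ideal $\ker\phi_v$ contains $\ker r_\sigma$ for some maximal $\sigma$, and any such inclusion forces $\phi_v=p\circ r_\sigma$. By counting, we obtain a bijection $v\mapsto\sigma_v$ onto the maximal simplices, and $\sigma_v$ is the only maximal simplex with $\ker r_{\sigma_v}\subset\ker\phi_v$.

Fix $v$, put $\sigma=\sigma_v$, and let $\rho\leq\sigma$ be spanned by the vertices $i$ with $p(x_{\sigma,i})\neq0$. Then $\phi_v$ factors through $r_\rho$, so $\sigma$ is the only maximal simplex above $\rho$. Hence the class $\phi(\tau_\rho)$ vanishes at all vertices except $v$. Its value $\prod_{i\in\rho}p(x_{\sigma,i})\neq0$ at $v$ is then divisible by all $n$ labels at $v$. It follows that $\rho=\sigma$, and that the $p(x_{\sigma,i})$ are these labels up to order and rational factors. For $e\in\str v$ let $\beta(e)$ be the multiple of the corresponding $x_{\sigma,i}$ with $p(\beta(e))=\alpha(e)$. The $\beta(e)$, $e\in\str v$, are linearly independent.

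Let $e$ run from $v$ to $w$, and now let $\rho<\sigma_v$ be the face omitting the vertex that corresponds to $e$. The value of $\phi(\tau_\rho)$ at $v$ is not divisible by $\alpha(e)$. So its value at $w$ is nonzero, and $\rho<\sigma_w$. The map $r_\rho$ is obtained from $r_{\sigma_v}$ by reduction modulo $\beta(e)$, and from $r_{\sigma_w}$ by reduction modulo $\beta(f)$ for some $f\in\str w$. Thus $\beta(f)$ is proportional to $\beta(e)$, which gives $f=\overline e$ and $\beta(\overline e)=-\beta(e)$. Moreover $x_{\sigma_w,i}\equiv x_{\sigma_v,i}\pmod{\beta(e)}$ for $i\in\rho$. So for every $e'\neq e$ at $v$ there is an edge $e''\neq\overline e$ at $w$ with
\[
\beta(e'')=a\beta(e')+b\beta(e),\qquad a,b\in\Q.
\]
Apply $p$. The GKM$_3$ condition gives $e''=\nabla_ee'$, and then \eqref{eq:conn} gives $a=\pm1$ and $b\in\Z$. The lattice spanned by $\beta(\str v)$ is therefore independent of $v$. It has rank $n$ and is mapped by $p$ onto $H^2(BK;\Z)$. Hence $\beta$ is an extension of $\Gamma$ to a torus graph.
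\end{proof}

\section{A GKM$_4$ counterexample}

In this section we prove Theorem~\ref{thmM:counter}. Fix $k\geq4$, and put $K=T^k$ and $r=c+1\geq5$.

\subsection{The orbit space}

A \emph{manifold with faces} is a smooth manifold with corners in which a point of depth $s$ lies in $s$ distinct facets. To a finite covering we associate the flat complex vector bundle whose fibers are freely spanned by the fibers of the covering.

\begin{pr}\label{pr:Q}
There is a compact $k$-manifold with faces $Q_0$ and a five-sheeted covering of $\partial Q_0$ such that:
\begin{enumerate}[label=(\roman*)]
\item all faces of $Q_0$, including $Q_0$ itself, are contractible;
\item the facets are colored by $1,\dots,k$, and intersecting facets have distinct colors;
\item the monodromy group is $A_5$, and the associated flat bundle is trivial as a complex vector bundle;
\item there are open sets $U_1,\dots,U_4\subset\partial Q_0$, over each of which the covering is trivial, such that the facets through any given vertex lie in a common $U_a$.
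\end{enumerate}
\end{pr}
\begin{proof}
We start with compact $k$-dimensional PL submanifolds $W,Y\subset S^k$ that have the following properties. The manifold $W$ is contractible, $W\cap Y=\partial W$, and $W\cup Y$ is a neighborhood of $W$. The manifold $Y$ is homotopy equivalent to a connected complex of dimension at most three, $H^2(Y;\Z)=0$, and there is a homomorphism $\pi_1(Y)\to A_5$ that is surjective on $\pi_1(\partial W)$.

For $k\geq5$ we use Newman's construction \cite{ne}. The presentation complex $X$ of $\langle a,b\mid a^3=b^5=(ab)^2\rangle$ is acyclic, and its fundamental group maps onto $A_5$. Embed $X$ in $S^k$, let $Y$ be a regular neighborhood, and let $W$ be the closure of $S^k\setminus Y$. By general position $W$ is simply connected and $\pi_1(\partial W)\cong\pi_1(X)$. By Alexander duality $W$ is acyclic.

For $k=4$ let $W$ be a Mazur manifold bounded by the Brieskorn sphere $\Sigma(3,4,5)$ \cite{ak}. Its double is $S^4$ \cite{ma}, and we let $Y$ be an outer collar of $\partial W$. The group $\pi_1(\Sigma(3,4,5))$ maps onto the $(3,4,5)$ triangle group, and hence onto the $(3,2,5)$ triangle group $A_5$.

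In both cases we obtain a five-sheeted covering of $Y$. Every complex vector bundle over $Y$ is trivial, because over a three-dimensional complex it is determined by its rank and first Chern class. Since Lusternik--Schnirelmann category is bounded by dimension, $Y$ is covered by four open sets that are null-homotopic in $Y$. The covering is trivial over each of them.

Triangulate $S^k$ as the boundary $\Delta$ of a simplicial polytope, so that $W$ is a full subcomplex and the mesh is as small as we like. To do so, take a central hyperplane arrangement in $\R^{k+1}$ in which the cone over $W$ is a union of cells. Its fan is polytopal, and so are its iterated barycentric subdivisions. Let $P$ be a simple polytope dual to the barycentric subdivision of $\Delta$. Its facets $P_\tau=\{\ell_\tau=0\}$, with $\ell_\tau\geq0$ affine, correspond to the simplices $\tau$ of $\Delta$. A family of facets intersects exactly when the simplices form a chain. Identify $\partial P$ with $S^k$ so that the facets become the dual cells.

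The set $N=\bigcup_{\rho\subset W}P_\rho$ is a regular neighborhood of $W$. Hence it is contractible, and $N\setminus\rint W$ is a collar of $\partial W$. For small mesh this collar lies in $Y$. Let $\tau_1\subset\dots\subset\tau_s$ be simplices not contained in $W$. The set $N\cap P_{\tau_1}\cap\dots\cap P_{\tau_s}$ is covered by its convex subsets $P_\rho\cap P_{\tau_1}\cap\dots\cap P_{\tau_s}$, where $\rho\subset\tau_1\cap W$. The nerve of this cover is the barycentric subdivision of $\tau_1\cap W$. As $W$ is full, this is a simplex or is empty. So all these intersections are contractible or empty. If $\tau\not\subset W$ and $N\cap P_\tau\neq\varnothing$, then $1\leq\dim\tau\leq k$, and we color $N\cap P_\tau$ by $\dim\tau$. Thus $N$, with these sets as facets, has properties (i)--(iii). For small mesh it has property (iv) by Lebesgue's lemma.

It remains to make $N$ smooth. Put $f=\prod_{\rho\subset W}\ell_\rho$ and $Q_0=\{x\in P\mid f(x)=\eps\}$ for small $\eps>0$. Since $P$ is simple, a partition of unity gives a vector field $\xi$ on $P$ that is tangent to $P_\tau$ for $\tau\not\subset W$ and satisfies $\xi\ell_\rho>0$ on $P_\rho$ for $\rho\subset W$. The trajectories starting on $N=f^{-1}(0)$ fill a neighborhood of $N$ in $P$. The function $\xi\log f=\sum_\rho\xi\ell_\rho/\ell_\rho$ tends to $+\infty$ at $N$, so each of these trajectories meets $Q_0$ exactly once, and transversally. Hence $Q_0$ is transverse to the faces of $P$, and is a manifold with faces. The flow defines a homeomorphism $N\to Q_0$ that takes $N\cap P_\tau$ to $Q_0\cap P_\tau$ for all $\tau\not\subset W$.
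\end{proof}

Add $r-5$ trivial sheets to the covering, and extend it over an open collar of $\partial Q_0$. To a facet $F$ of color $i$ assign the basis vector $\lambda(F)=e_i\in\Z^k$. Orient $Q_0$. Let $v$ be a vertex with facets $F_1,\dots,F_k$, which have nonnegative defining functions $\rho_1,\dots,\rho_k$. The \emph{sign} of $v$ is the sign of $d\rho_1\wedge\dots\wedge d\rho_k$ at $v$, multiplied by $\det(\lambda(F_1),\dots,\lambda(F_k))$.

Cut off each negative vertex by removing the set $\{\rho_1+\dots+\rho_k<\eps'\}$ from a small coordinate neighborhood. Assign to the new facet the vector $-(e_1+\dots+e_k)$. (This is a form of Alexander's construction of branched coverings of spheres \cite{al}.) At a new vertex, one $\rho_i$ is replaced by $\rho_1+\dots+\rho_k-\eps'$ and the determinant changes sign, so the new vertices are positive.

Call the result $Q$. All its faces are contractible, and the vectors $\lambda(F)$ at each vertex form a positive basis of $\Z^k$ in the above sense. We have an $r$-sheeted covering $\widetilde O\to O$ of an open neighborhood $O$ of $\partial Q$, with trivial associated bundle. Every facet has $r$ disjoint lifts. Every face of dimension at least two is contractible and so has connected boundary. Therefore any loop in $\partial Q$ is homotopic to an edge loop, and \emph{every element of the monodromy group $A_5$ is realized by an edge loop}.

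\subsection{The base manifold}

Let $Q$ have $m$ facets, with defining functions $\rho_F$. Following \cite{dj,bp}, put
\[
\mathcal Z=\{(q,z)\in Q\times\C^m\mid|z_F|^2=\rho_F(q)\text{ for all }F\}.
\]
The $d\rho_F$ with $q\in F$ are independent at $q$. So these equations are regular on a slight open enlargement of $Q$, and $\mathcal Z$ is a closed smooth $T^m$-manifold. The kernel $G$ of the homomorphism $T^m\to K$ given by $\lambda$ acts freely. Hence $B=\mathcal Z/G$ is a locally standard $K$-manifold of dimension $2k$, with orbit map $\pi\colon B\to Q$. The weights $\alpha_{v,F}$ at a vertex $v$ form the basis dual to $\{\lambda(F)\mid v\in F\}$.

The coordinate $z_F$ is an invariant section of an equivariant line bundle $L_F=\mathcal Z\times_G\C$, and vanishes exactly over $F$. The weight of $L_F$ at $v$ is $\alpha_{v,F}$ if $v\in F$, and zero otherwise.

\begin{lm}\label{lm:B}
The manifold $B$ is simply connected, $H^{odd}(B;\Z)=0$, and $B$ has an invariant almost complex structure.
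\end{lm}
\begin{proof}
The free part $\rint Q\times K$ has a complement of codimension two. So $B$ is orientable, and $\pi_1(B)$ is generated by loops in an orbit. These loops contract to a fixed point. A locally standard torus manifold whose orbit space has only acyclic faces has no odd integral cohomology \cite[Theorem~2]{mp}.

The last claim is analogous to Kustarev's theorem on quasitoric manifolds \cite{kus}. The equations of $\mathcal Z$ give $T\mathcal Z\oplus\R^m\cong TQ\oplus\C^m$, and $TQ$ is trivial. Dividing by $G$ and adding $\R^k$, we get an equivariant isomorphism
\[
TB\oplus\R^{2m}\cong\C^k\oplus\bigoplus_FL_F,
\]
with trivial action on $\R^{2m}$ and $\C^k$. At a fixed point $v$, both $T_vB$ and $\R^{2m}$ are complex subspaces. The complex orientation of $T_vB$ differs from the orientation of $\rint Q\times K$ by the sign of $v$, up to a factor that depends only on $k$. All signs are equal. So after a reflection of $\R^{2m}$, if necessary, its complex orientation is the standard one at every fixed point.

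We now remove the trivial summands two at a time. Let $\eta=TB\oplus\R^{2s}$. Suppose that $J$ is an invariant complex structure on $\eta\oplus\R u_1\oplus\R u_2$ inducing the standard orientation of $\R^{2s+2}$ at all fixed points. Modulo $u_1$, both $Ju_1$ and $u_2$ are nowhere vanishing invariant sections of $\eta\oplus\R u_2$. The quotient by the first is a complex bundle, and the quotient by the second is $\eta$. An invariant homotopy between them through nowhere vanishing sections thus gives an invariant complex structure on $\eta$, again satisfying the orientation condition.

Construct this homotopy over the equivariant cells given by a triangulation of $Q$ compatible with the faces. Consider an $i$-cell interior to a face of dimension $d\geq i$. The vectors fixed by its stabilizer form a subspace of dimension $2d+2s+1$, so the obstruction lies in $\pi_i(S^{2d+2s})$. This vanishes unless $d=s=0$. In that case $Ju_1$ is a positive multiple of $u_2$ modulo $u_1$, by the orientation condition. So the homotopy exists.
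\end{proof}

\subsection{The projective bundle}

Let $q\colon\widetilde B\to\pi^{-1}(O)$ be the pullback of $\widetilde O\to O$. It is a $K$-equivariant covering. For a lift $\widetilde F$ of a facet $F$ define an equivariant line bundle $L_{\widetilde F}$ on $\widetilde B$ as follows. Take $q^*L_F$ away from the other lifts of $F$, take the trivial bundle away from $\widetilde F$, and glue them by the section $z_F$. Choose an integer $\mu(\widetilde F)$ for every lift of every facet, and put
\[
\mathcal L=\bigotimes_{\widetilde F}L_{\widetilde F}^{\otimes\mu(\widetilde F)}.
\]
This bundle is equivariantly trivialized away from the boundary. Its direct image $q_*\mathcal L$ is an equivariant bundle of rank $r$ on $\pi^{-1}(O)$. Over $O\setminus\partial Q$ it is the pullback of the flat bundle associated with the covering, and so it is equivariantly trivial there. Glue it to the trivial bundle on $\pi^{-1}(\rint Q)$ to get an equivariant bundle $\mathcal E$ on $B$, and set
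\[
M=\mathbb P(\mathcal E).
\]

The action of $K$ on $M$ is effective and has complexity $r-1=c$. By Lemma~\ref{lm:B} and the Leray--Hirsch theorem, $M$ is simply connected and $H^{odd}(M;\Z)=0$. An invariant connection on $\mathcal E$ and the almost complex structure of $B$ give an invariant almost complex structure on $M$.

The fiber $\mathcal E_v$ at a vertex $v$ is a sum of lines indexed by the lifts $y$ of $v$. Their weights are
\[
w(y)=\sum_{F\ni v}\mu(F_y)\,\alpha_{v,F},
\]
where $F_y$ is the lift of $F$ through $y$. Each such line is a fixed point of $M$, which we also call $y$. The tangent weights at $y$ are
\begin{equation}\label{eq:weights}
\alpha_{v,F}\quad(F\ni v),\qquad w(y')-w(y)\quad(y'\neq y\text{ a lift of }v).
\end{equation}

\begin{pr}\label{pr:noext}
Suppose that any three of the weights \eqref{eq:weights} are linearly independent, for every $y$. Then $M$ is a GKM$_3$ manifold, and every extension of its graph satisfies $\dim T\leq k+r-5$.
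\end{pr}
\begin{proof}
The weights $w(y)$ over a vertex are distinct, so the points $y$ are all the fixed points, and $M$ is GKM$_3$. Over an edge of $Q$ the bundle $\mathcal E$ splits into $r$ line bundles, one for each lift of the edge. Each of them gives an invariant sphere, which we call a \emph{horizontal} edge. The remaining edges are \emph{vertical}. They join two lifts $y,y'$ of the same vertex and have label $\alpha(yy')=w(y')-w(y)$.

Let $e$ be a horizontal edge from $y$ to $z$, and let the lift of the same edge of $Q$ at $y'$ end at $z'$. Since $\mathcal L$ is an equivariant line bundle,
\[
w(z)\equiv w(y),\qquad w(z')\equiv w(y')\pmod{\alpha(e)}.
\]
By uniqueness of the connection, $\nabla_e(yy')=zz'$, and \eqref{eq:conn} holds for this pair with the sign $+$. Consequently $\nabla_e$ also maps horizontal edges to horizontal edges.

Consider an extension, and choose representatives $\beta(e)$ of its labels with $p(\beta(e))=\alpha(e)$. Applying $p$ shows that $\beta(y'y)=-\beta(yy')$, and that $\beta(zz')\in\beta(yy')+\Z\beta(e)$ in the situation above. Let $\Lambda_y$ be the rational span of the values of $\beta$ on the $k$ horizontal edges at $y$. By \eqref{eq:conn} it does not change along horizontal edges. So parallel transport of a vertical edge along a horizontal path starting at $y$ preserves its value of $\beta$ modulo $\Lambda_y$.

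Let $y\neq y'$ be lifts of $v$ in the connected five-sheeted part of the covering. Some element of $A_5$ interchanges them, and it is realized by an edge loop at $v$. Transport along the lift of this loop carries $yy'$ to $y'y$. Hence
\[
\beta(yy')\equiv\beta(y'y)=-\beta(yy')\pmod{\Lambda_y},
\]
that is, $\beta(yy')\in\Lambda_y$. So four of the $r-1$ vertical labels at $y$ lie in $\Lambda_y$. The labels at $y$ span $H^2(BT;\Q)$, and the bound follows.
\end{proof}

\subsection{Choice of the weights and the proof}

\begin{proof}[Proof of Theorem~\ref{thmM:counter}]
It remains to choose $\mu$. The bound on extensions then follows from Proposition~\ref{pr:noext}. The absence of a face ring presentation follows from Theorem~\ref{thmM:quot}(ii), since an integral presentation gives a rational one.

In the basis $\alpha_{v,F}$, the weights \eqref{eq:weights} are the columns of a matrix $(I_k\mid A_y)$, where $A_y$ has entries $\mu(F_{y'})-\mu(F_y)$.

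(i) The $kr$ lifts of the facets through $v$ are pairwise distinct. So the entries of $A_y$ are linearly independent linear forms in the variables $\mu(\widetilde F)$, and every minor of $A_y$ is a nonzero polynomial. Choose an integer point $\mu$ at which none of these finitely many polynomials vanishes. Then any $k$ weights at any fixed point are independent.

(ii) Put $h=\lceil j/2\rceil$. As $k\geq4r(h+1)$, there are pairwise disjoint sets of colors $I_{a,l}$ of size $h+1$, for $1\leq a\leq4$ and $1\leq l\leq r$. Number the $r$ sheets over each set $U_a$ of Proposition~\ref{pr:Q}. If a facet of $Q_0$ has its color in $I_{a,l}$ and lies in $U_a$, mark its lift to the $l$-th sheet over $U_a$. Set $\mu=1$ on the corresponding lifts of facets of $Q$, and $\mu=0$ on all others.

Each facet has at most one marked lift. By Proposition~\ref{pr:Q}(iv), every lift of a vertex of $Q_0$ lies in at least $h+1$ marked lifts. A new vertex of $Q$ lies in all but one of the facets through the vertex that was cut off, so each of its lifts lies in at least $h$ marked lifts. Therefore, over any vertex $v$ of $Q$,
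\[
w(y)=\sum_{F\in\mathcal F_y}\alpha_{v,F},
\]
where the $r$ sets $\mathcal F_y$ are pairwise disjoint and have at least $h$ elements each.

A nontrivial combination of vertical weights at $y$ has the form $\sum_{y'}t_{y'}w(y')$, the sum over all lifts of $v$, with $\sum_{y'}t_{y'}=0$. At least two of the $t_{y'}$ are nonzero, so the combination involves at least $2h$ of the $\alpha_{v,F}$. Thus every linear relation among the weights \eqref{eq:weights} involves at least $2h+1>j$ of them, and $M$ is GKM$_j$.

Each row of $A_y$ is zero, a standard basis vector, or $(-1,\dots,-1)$. Expanding along rows of the second kind shows that all minors are $0$ or $\pm1$. Hence every subset of the weights at $y$ spans a direct summand of $H^2(BK;\Z)$, and so has connected common kernel in $K$.

Now let $x\in\mathbb P(\mathcal E_b)$, where $b$ lies over the interior of a face $F'$ of $Q$, and choose a vertex $v$ of $F'$. The stabilizer $K_b$ is the common kernel of some of the $\alpha_{v,F}$. It fixes the connected set $\pi^{-1}(F')$, so $\mathcal E_b\cong\mathcal E_v$ as $K_b$-representations. Under this isomorphism let $y$ be a line in which $x$ has a nonzero coordinate. Then $K_x$ is cut out in $K_b$ by the characters $w(y')-w(y)$ for the other nonzero coordinates $y'$. So $K_x$ is the common kernel of a set of weights at $y$, and is connected.
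\end{proof}

\begin{rem}
The results of \cite{gs25,so26} in small complexity assume $H^{odd}(M;\Z)=0$. Rational vanishing is not enough, even in complexity one. Let $T^4$ act on $(S^2)^4$ with weights $a_1,\dots,a_4$, and let $g$ be antipodal in every factor. Let $L$ be an equivariant line bundle with weight $\sum_{\eps_i=1}a_i$ at the fixed point $\eps\in\{\pm1\}^4$. Interchanging the summands lifts $g$ to a free orientation preserving involution of $\mathbb P(L\oplus g^*L)$, which commutes with $T^4$.

The quotient is a ten-dimensional GKM$_4$ manifold over $\Q$. Its graph is the $4$-cube together with its long diagonals, and the labels at $\eps$ are the $a_i$ and $\sum_i\eps_ia_i$. In any extension, \eqref{eq:conn} forces these to lift to fixed elements $\beta_i$ and to $\gamma+\sum_i\eps_i\beta_i$, with $\gamma\in\ker p$ independent of $\eps$. The vertices $\eps$ and $-\eps$ share their diagonal, so $\gamma=0$. The graph has no nontrivial extension, and by Theorem~\ref{thmM:quot} there is no face ring presentation.
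\end{rem}

\end{document}
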